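\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cd}{\mathcal{C}^\dagger}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\diam}{diam}

\title{Rotation sets, curves and winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowden, Hensel, Mann, Militon and Webb proved that three conditions on an isotopically trivial torus homeomorphism are equivalent: it acts hyperbolically on the fine curve graph, its rotation set has interior, and it is pseudo-Anosov relative to a finite invariant set. We give a more elementary proof. The first two conditions are compared directly by means of winding numbers in the plane, with no use of periodic orbits, Brouwer theory or mapping class groups. The same construction supplies the periodic orbits needed for the third condition, for which we quote only Thurston's theory.
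\end{abstract}

\maketitle

\section{Introduction}

The \emph{fine curve graph} of a surface was introduced by Bowden, Hensel and Webb \cite{BHW} as a tool for studying homeomorphisms in the way that mapping classes are studied through the curve graph. Homeomorphisms of the torus $T=\RR^2/\ZZ^2$ which are isotopic to the identity also have an older invariant, the \emph{rotation set} of Misiurewicz and Ziemian \cite{MZ}, which records the asymptotic velocities of orbits. Bowden, Hensel, Mann, Militon and Webb found the following link between the two.

\begin{theorem}[{Hyperbolic characterisation, \cite[Theorem 1.3]{BHMMW}}]\label{thm:main}
For $f\in\Homeo_0(T)$, each of these conditions implies the other two.
\begin{enumerate}
\item The action of $f$ on the fine curve graph $\cd(T)$ is hyperbolic.
\item The rotation set of $f$ has non-empty interior.
\item For some finite set $P\subset T$ with $f(P)=P$, the mapping class of $f$ on $T-P$ is pseudo-Anosov.
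\end{enumerate}
\end{theorem}

The original proof that (2) implies (1) passes through a chain of substantial theorems. Periodic orbits are provided by Franks \cite{Franks}, using Brouwer theory. Llibre and MacKay \cite{LM} obtain a pseudo-Anosov class from them, using the Nielsen--Thurston classification. This class is hyperbolic on the curve graph of the punctured torus by Masur and Minsky \cite{MM}, and a comparison result from \cite{BHW} returns to $\cd(T)$. The converse uses curve surgery and the convexity of rotation sets \cite{MZ}.

In this paper we replace that chain with one construction in the plane. Our proof that (1) and (2) are equivalent needs only winding numbers, elementary plane topology and Sard's theorem. For condition (3) we add two standard facts about pseudo-Anosov classes, Theorems~\ref{thm:NT} and~\ref{thm:NS}. The theorems of Franks, Llibre--MacKay, Masur--Minsky and Misiurewicz--Ziemian are not assumed, and neither is the hyperbolicity of any graph.

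\subsection{The method}
Take three exposed points of the rotation set and a large time $n$. An orbit segment whose average velocity is close to one of these points has to be nearly straight. For each of the three velocities we find a \emph{stable} arc, all of whose points travel with that velocity during the next $n$ steps, and an \emph{unstable} arc, all of whose points did so during the last $n$ steps. These arcs have diameter $o(n)$. Two winding number computations show that the integer translates of any stable arc and any unstable arc together form a grid.

An essential curve cannot avoid a grid, so it meets either all three stable families or all three unstable families. The curves of the first kind form a set which $f^n$ maps well inside itself, and this gives (1). A loop running through four of the grids has non-zero fixed point index, and this gives the periodic orbits for (3).

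\subsection{Earlier work}
Stable and unstable sets which cross each other's translates were found by Addas-Zanata \cite{AZ} for $C^{1+\epsilon}$ diffeomorphisms, using Pesin theory. For homeomorphisms, Garc\'ia-Sassi and Tal \cite[Theorem C]{GST} showed that under (2) every large continuum is stretched in the future or in the past, using the forcing theory of Le Calvez and Tal \cite{LCT}. These are the closest antecedents of Section~\ref{sec:arcs} and Claim~\ref{cl:either}. What we believe to be new is the elementary construction of the grids and the direct passage from them to translation length.

Several smaller steps are borrowed. Lemma~\ref{lem:nest} is the nesting principle used in \cite{MM}. The inequality in Lemma~\ref{lem:width} and its corollary are from \cite{BHMMW}. We replace the surgery there by level sets of circle-valued maps, a standard device (see for instance \cite[Lemma 2.1]{Liu}). Obtaining unstable sets from iterates of a line goes back to Birkhoff, and the index computation in Proposition~\ref{prop:periodic} is modelled on the usual one for a horseshoe. The exclusion of reducing curves in Proposition~\ref{prop:pA} is the argument of \cite{LM}. The use of north--south dynamics in Proposition~\ref{prop:pAhyp} is a familiar idea; a different short proof that pseudo-Anosov classes are hyperbolic on the curve graph is in \cite{PS}.

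\subsection{Further questions}
Theorem~\ref{thm:main} has counterparts for the other isotopy classes of the torus \cite[Theorem 5.3]{BHMMW} and for higher genus \cite{GM}. We do not treat these, and it would be interesting to know whether they have proofs of the present kind.

\subsection{Outline}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:estimates} gives a lower and an upper bound for translation length. The stable and unstable arcs are built in Section~\ref{sec:arcs}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:hyperbolic}.

\section{Background}\label{sec:background}

\subsection{Curves}
A \emph{curve} in $T$ is a non-contractible simple closed curve, and a \emph{lift} of it is a component of its preimage in $\RR^2$. The curves are the vertices of $\cd(T)$. Two of them are adjacent if they are disjoint, or if they have exactly one common point and cross there. This graph is connected, and we write $d^\dagger$ for its path metric. The \emph{asymptotic translation length}
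\[ |f|=\lim_{k\to\infty}\tfrac1k\, d^\dagger(\alpha,f^k\alpha) \]
does not depend on $\alpha$, and $|f^n|=n|f|$ for $n\geq1$. The action of $f$ is \emph{hyperbolic} if $|f|>0$.

\subsection{Rotation sets}
Fix $f\in\Homeo_0(T)$. Lift an isotopy from the identity to $f$ to an isotopy $(F_t)_{t\in[0,1]}$ of $\RR^2$ starting at the identity. Put $F=F_1$, and extend to all real $t$ by $F_{t+1}=F_t\circ F$. Every $F_t$ is a homeomorphism commuting with integer translations. We write
\[ x(t)=F_t(x). \]
The \emph{rotation set} $\rho$ consists of all limits of sequences $(x_i(k_i)-x_i)/k_i$ with $x_i\in\RR^2$ and integers $k_i\to\infty$. It is compact and non-empty, and changing the lift only translates it.

\begin{notation}
Throughout, $n$ is a large integer, on which the points, arcs and lengths that we choose may depend. We write $A\ll B$ if $A/B\to0$ as $n\to\infty$, and $x\approx y$ if $|x-y|=o(n)$. All estimates are uniform in the points and times involved. In particular, an $o(n)$ in a conclusion depends only on the isotopy, on the points of $\rho$ under discussion, and on the $o(n)$ in the hypotheses.
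\end{notation}

By the definition of $\rho$, the distance from $(x(k)-x)/k$ to $\rho$ tends to $0$ uniformly in $x$ as $k\to\infty$. Also, $x(t)-x(\lfloor t\rfloor)$ is bounded. Hence there is an \emph{error} $e=e(n)$, with $1\leq e\ll n$, for which we have the \emph{speed limit}
\begin{equation}\label{eq:speed}
\operatorname{dist}\bigl(x(t)-x(s),\,(t-s)\rho\bigr)\leq e
\qquad (x\in\RR^2,\ -n\leq s\leq t\leq n).
\end{equation}

A point $a\in\rho$ is \emph{exposed} if some linear form $\ell_a$ of norm one attains its maximum on $\rho$ at $a$ only. For example, a point of $\rho$ farthest from a given point $z$ is exposed. If $\rho$ is not contained in a line $L$, then sending $z$ far away perpendicularly to $L$, on the appropriate side, gives an exposed point off $L$. So if $\rho$ lies in no line, it has three non-collinear exposed points.

\begin{lemma}[Extremal orbits are straight]\label{lem:straight}
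Let $a\in\rho$ be exposed.
\begin{enumerate}
\item If $-n\leq s\leq t\leq n$ and $\ell_a(x(t)-x(s))\geq(t-s)\ell_a(a)-o(n)$, then $x(\tau)\approx x(s)+(\tau-s)a$ for all $\tau\in[s,t]$.
\item There is a point $p$ with $p(t)\approx p+ta$ for all $t\in[-n,n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:speed}, $x(\tau)-x(s)\approx(\tau-s)w$ for some $w\in\rho$, and $\ell_a(x(t)-x(\tau))\leq(t-\tau)\ell_a(a)+e$. The hypothesis therefore gives $(\tau-s)\ell_a(a-w)=o(n)$. On the complement in $\rho$ of any neighbourhood of $a$, the function $\ell_a(a-\cdot)$ has a positive lower bound. Hence $(\tau-s)|a-w|=o(n)$.

(2) The periodic function $\ell_a(F^{2n}(x)-x)$ has maximum at least $2n\ell_a(a)$. Otherwise, summing along orbits would give $\ell_a<\ell_a(a)$ on all of $\rho$. Take $x$ where the maximum is attained, and apply (1) to $p=F^n(x)$.
\end{proof}

\subsection{Pseudo-Anosov classes}
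The next two results of Thurston \cite{Thurston} are used only for condition (3). Let $P\subset T$ be finite, non-empty and $f$-invariant, and let $\varphi$ be the mapping class of $f$ on $T-P$.

\begin{theorem}[{Classification, see \cite[Chapter 13]{FM}}]\label{thm:NT}
If $\varphi$ is not pseudo-Anosov, then $f$ is isotopic relative to $P$ to a homeomorphism $h$ which either has finite order, or permutes a non-empty finite family of disjoint simple loops in $T-P$. In the second case, none of the loops bounds a disc in $T$ containing fewer than two points of $P$.
\end{theorem}

Let $\ML$ be the space of compactly supported measured laminations on $T-P$, and let $\PML$ be its projectivisation. Geometric intersection number extends to a continuous function $i$ on $\ML\times\ML$, homogeneous in each variable.

\begin{theorem}[{North--south dynamics, see \cite[Chapter 3]{Ivanov}}]\label{thm:NS}
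If $\varphi$ is pseudo-Anosov, there are $\lambda^+,\lambda^-\in\ML$ with no closed leaves and with $i(\lambda^+,\lambda^-)>0$, such that the following holds. For any neighbourhoods $V^\pm\subset\PML$ of their projective classes, $\varphi^N(\PML-V^-)\subset V^+$ for all large $N$.
\end{theorem}

\section{Distance Estimates}\label{sec:estimates}

Both of our proofs of hyperbolicity rest on the following criterion.

\begin{lemma}[Nesting]\label{lem:nest}
Let $W$ be a set of curves which is non-empty and does not contain every curve, and let $N\geq1$. Suppose that $f^N\beta\in W$ whenever $\beta$ is equal or adjacent to a member of $W$. Then $|f|\geq1/N$.
\end{lemma}

\begin{proof}
By induction, $f^{kN}$ maps the $k$-neighbourhood of $W$ into $W$. So if $\alpha\in W$ and $\beta\notin W$, then $d^\dagger(\alpha,f^{-kN}\beta)>k$ for all $k\geq 1$.
\end{proof}

In the other direction we have the following bound.

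\begin{lemma}[Width]\label{lem:width}
If $\ell$ is a linear form with $\ell(\ZZ^2)=\ZZ$, then $|f|\leq\diam\ell(\rho)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the projection of $\ell^{-1}(\ZZ)$ to $T$. By \eqref{eq:speed}, the periodic function $\ell\circ F^n-\ell$ has oscillation at most $n\diam\ell(\rho)+o(n)$. Adding an integer to it gives a function $\psi$ with $0<\psi<k$, where $k$ is an integer and $k\leq n\diam\ell(\rho)+o(n)$.

The functions $g_j=\ell+\frac jk\psi$, for $0\leq j\leq k$, induce maps $T\to\RR/\ZZ$ which are non-trivial on $\pi_1$. The zero sets of the first and last maps are $\alpha$ and $f^{-n}\alpha$. Consecutive zero sets are disjoint, because $0<g_{j+1}-g_j<1$.

By Sard's theorem we can perturb the intermediate maps, keeping these inequalities, so that they are smooth and have $0$ as a regular value. Each zero set is then a finite union of disjoint circles. These cannot all bound discs, or else every loop could be homotoped off them and the map would be trivial on $\pi_1$. Choosing a curve in each zero set shows that $d^\dagger(\alpha,f^{-n}\alpha)\leq k$.
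\end{proof}

\begin{corollary}\label{cor:line}
If $\rho$ is contained in a line, then $|f|=0$.
\end{corollary}

\begin{proof}
Let $w$ be a unit vector along the line. By Dirichlet's approximation theorem, there are forms $\ell$ as in Lemma~\ref{lem:width} with $|\ell(w)|$ arbitrarily small.
\end{proof}

\section{Stable and Unstable Arcs}\label{sec:arcs}

In this section $\rho$ is not contained in a line. Fix a non-degenerate triangle $\Delta$ whose \emph{corners} are exposed points of $\rho$. We call the corners $a,b,c$, in any order.

\begin{definition}
A point $x$ has \emph{future} $a$ with error $r$ if
\[ |x(t)-x-ta|\leq r \]
for all $t\in[0,n]$. It has \emph{past} $a$ with error $r$ if the same holds for all $t\in[-n,0]$. An unspecified error is understood to be $o(n)$. An arc in $\RR^2$ is \emph{short} if its diameter is $o(n)$.
\end{definition}

An \emph{$a$-point} is a point which has both past and future $a$ with error $e$. After enlarging $e$, Lemma~\ref{lem:straight}(2) provides such a point for each corner. Its integer translates are also $a$-points, so every disc of radius $1$ contains one.

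\subsection{A crossing lemma}

\begin{lemma}[Crossing]\label{lem:cross}
Let $u$ and $s$ be arcs of diameter at most $r$. Suppose that $u$ contains points with futures $a$ and $b$, and that $s$ contains points with pasts $a$ and $c$, all with error $r$. Let $x_0\in u$ and $y_0\in s$, and let $m\in\{1,\dots,n\}$. If $y_0-x_0$ lies in $m\Delta$, at distance more than $4r$ from its boundary, then $F^m(u)$ meets $s$.
\end{lemma}

\begin{proof}
Suppose not. Then the map
\[ \Phi(x,y,t)=x(t)-y(t-m)=F_t(x)-F_t(F^{-m}y) \]
has no zero on the cube $u\times s\times[0,m]$. Let $x_a,x_b\in u$ and $y_a,y_c\in s$ be the four given points. Consider the following loop in the cube, along which one coordinate changes at a time:
\begin{align*}
(x_a,y_a,0)&\to(x_a,y_a,m)\to(x_a,y_c,m)\to(x_a,y_c,0)\to(x_b,y_c,0)\\
&\to(x_b,y_c,m)\to(x_b,y_a,m)\to(x_b,y_a,0)\to(x_a,y_a,0).
\end{align*}
Up to an error of $4r$, the value of $\Phi+y_0-x_0$ is $t\xi+(m-t)\zeta$ at $(x_\xi,y_\zeta,t)$. It is $m\xi$ at $(x_\xi,y,m)$ for any $y\in s$, and $m\zeta$ at $(x,y_\zeta,0)$ for any $x\in u$.

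Along the loop, $\Phi+y_0-x_0$ therefore stays within $4r$ of a path which runs along the boundary of $m\Delta$ from $ma$ to $mc$ to $mb$ and back to $ma$. So $\Phi$ winds once around $0$. This is impossible, since the cube is simply connected.
\end{proof}

\begin{corollary}\label{cor:third}
A short arc containing points with two different futures contains points with all three futures.
\end{corollary}

\begin{proof}
Let $u$ contain points with futures $a$ and $b$. Let $r=o(n)$ bound their errors and $\diam u$, with $r\geq 2e$, and pick $x_0\in u$. Choose an $a$-point $y_0$ such that $y_0-x_0$ lies in $n\Delta$, more than $4r$ from the boundary and within $O(r)$ of $nc$. Join $y_0$ to a $c$-point by a segment $s$ of length at most $1$. By Lemma~\ref{lem:cross}, some $x\in u$ has $x(n)\in s$. Then $x(n)-x\approx nc$, so $x$ has future $c$ by Lemma~\ref{lem:straight}(1).
\end{proof}

\subsection{Construction of the arcs}
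The next lemma is the main step of the proof.

\begin{lemma}[Unstable arcs]\label{lem:unstable}
For each corner $c$ there is a short arc $u_c$, all of whose points have past $c$, and which contains points with all three futures.
\end{lemma}

\begin{proof}
Choose lengths $\delta$ and $\eta$ with $e\ll\delta\ll\eta\ll n$. Let $p$ be a $c$-point, and let $L$ be the line through $p(-n)$ on which $\ell_c$ is constant. Follow $F^n(L)$ from $p$ to the first point $q$ with $|q-p|=\eta$, and call the resulting arc $u$. For $x\in u$ we have $x(-n)\in L$, so
\[ \ell_c(x-x(-n))=\ell_c(x-p)+\ell_c(p-p(-n)). \]
The last term is within $e$ of $n\ell_c(c)$. Since $|x-p|\leq\eta$, Lemma~\ref{lem:straight}(1) shows that $x$ has past $c$. The left side is at most $n\ell_c(c)+e$ by \eqref{eq:speed}, so we also get
\begin{equation}\label{eq:tip}
\ell_c(x-p)\leq2e\qquad(x\in u).
\end{equation}

The point $p$ has future $c$. By Corollary~\ref{cor:third}, it suffices to find a point of $u$ with future $a$ or $b$. We watch $u$ from a frame moving with velocity $a$. That is, we put
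\[ H(x,t)=x(t)-p-ta, \]
and let $\Lambda$ be the loop obtained by restricting $H$ to the boundary of the square $u\times[0,n]$.

\emph{The loop $\Lambda$ has winding number zero around every point $z$ at distance more than $2e$ from it.} Indeed, take an $a$-point $y$ within $1$ of $p+z$. Then $|H(y,t)-z|\leq2e$ for all $t\in[0,n]$. In particular $H(y,0)$ is not on $\Lambda$, so $y\notin u$. Hence $H(x,t)-H(y,t)=x(t)-y(t)$ has no zero on the square, and its boundary loop does not wind around $0$. That loop stays within $2e$ of $\Lambda-z$, which proves the assertion.

The side $x=p$ of $\Lambda$ stays within $e$ of the segment $t\mapsto t(c-a)$, which passes through $z_0=\delta(c-a)$. Some other side of $\Lambda$ must come within $10e$ of $z_0$. If none did, consider the two points reached by moving a distance $4e$ from $z_0$ perpendicularly to the segment. Both would be more than $2e$ from $\Lambda$, and their winding numbers would differ by one.

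This other side is not $t=0$, by \eqref{eq:tip} and because $\ell_c(z_0)=\delta\,\ell_c(c-a)\gg e$. If it is $t=n$, then some $x\in u$ has $x(n)-x\approx na$. This point has future $a$ by Lemma~\ref{lem:straight}(1), and we are done. The remaining possibility is the side $x=q$. Repeating the argument with $b$ in place of $a$, we are done unless there are $t_a,t_b\in[0,n]$ with
\[ q(t_a)=p+t_a\,a+O(\delta),\qquad q(t_b)=p+t_b\,b+O(\delta). \]

These two conditions together violate the speed limit. Say $t_a\leq t_b$. By \eqref{eq:speed} we have $\ell_b(q(t_b)-q(t_a))\leq(t_b-t_a)\ell_b(b)+e$, which simplifies to $t_a\,\ell_b(b-a)\leq O(\delta)$. Thus $t_a=O(\delta)$, and so $q=q(t_a)+O(\delta)=p+O(\delta)$. This contradicts $|q-p|=\eta\gg\delta$.
\end{proof}

The isotopy $(F_{-t})$ of $F^{-1}$ has rotation set $-\rho$. Applying Lemma~\ref{lem:unstable} to it gives, for each corner $\xi$, a short \emph{stable} arc $S_\xi$. All points of $S_\xi$ have future $\xi$, and $S_\xi$ contains points with all three pasts.

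\begin{proposition}[Grids]\label{prop:grid}
For each corner $\zeta$ there is a short arc $U_\zeta$, all of whose points have past $\zeta$, with the following property. For each corner $\xi$ there is $v\in\ZZ^2$ such that $U_\zeta$ meets each of
\[ S_\xi+v,\qquad S_\xi+v+(1,0),\qquad S_\xi+v+(0,1). \]
\end{proposition}

\begin{proof}
Let $r=o(n)$, with $r\geq1$, bound the diameters and errors of all the arcs $u_\zeta$ and $S_\xi$. Choose an integer $m$ with $r\ll m\ll n$, and set $U_\zeta=F^m(u_\zeta)$. In time $m$ every point moves by $O(m)=o(n)$, so $U_\zeta$ is short and its points still have past $\zeta$. The triangle $m\Delta$ contains a disc of radius $\gg r$. Hence Lemma~\ref{lem:cross} applies to $u_\zeta$ and three translates of $S_\xi$ of the required form.
\end{proof}

We write $\cS_\xi=S_\xi+\ZZ^2$ and $\cU_\zeta=U_\zeta+\ZZ^2$. Integer translation does not affect pasts and futures.

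\section{Hyperbolic Elements}\label{sec:hyperbolic}

\subsection{From grids to hyperbolicity}

\begin{proposition}\label{prop:hyp}
If $\rho$ is not contained in a line, then $|f|>0$.
\end{proposition}

Consider the connected sets $\Gamma=U_\zeta\cup(S_\xi+v)$ from Proposition~\ref{prop:grid}. Let $D=o(n)$ bound their diameters and the errors of their points, and put $R=2D+2$. Call a curve \emph{forward} if one of its lifts contains an arc of diameter at most $R$ which has points with all three futures, with error $R$. Define \emph{backward} curves in the same way using pasts.

Fix $n$ so large that $n\Delta$ contains a disc of radius $10R$.

\begin{claim}\label{cl:either}
Every curve is forward or backward.
\end{claim}

\begin{proof}
Each set $\Gamma$ meets $\Gamma+(1,0)$. So $\Gamma+\ZZ(1,0)$ contains a periodic path lying in a horizontal strip of height $D$, and this path separates the two sides of the strip. Translating vertically, we see that any arc of height greater than $D+1$ meets $\cS_\xi\cup\cU_\zeta$. The same goes for width. Thus an arc of diameter $R$ meets $\cS_\xi\cup\cU_\zeta$ for all $\xi$ and $\zeta$.

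Take such an arc in a lift of the curve. If it meets all three sets $\cS_\xi$, the curve is forward. If it misses one of them, then it meets all three sets $\cU_\zeta$, and the curve is backward.
\end{proof}

\begin{claim}\label{cl:apart}
If $\beta$ is forward and $\beta'$ is backward, then $f^n\beta$ and $\beta'$ are neither equal nor adjacent.
\end{claim}

\begin{proof}
Let $u$ and $s$ be arcs as in the definitions, and let $A$ be the lift of $f^n\beta$ containing $F^n(u)$. The integer translations preserving $A$ lie on a line. By Lemma~\ref{lem:cross}, there is a point $z_v\in A\cap(s+v)$ for every integer vector $v$ in some disc of radius $5R$. Let $v,v'$ be two such vectors.

If $f^n\beta=\beta'$, then $A$ contains both $s+v$ and $s+v'$, so $v-v'$ preserves $A$. If the curves are adjacent, then $z_v$ and $z_{v'}$ both project to their only common point. So $z_v-z_{v'}$ is an integer vector preserving $A$, and it is within $R$ of $v-v'$. In either case all the differences $v-v'$ lie within $R$ of a single line, which is false.
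\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Let $W$ be the set of forward curves. If $\beta'$ is equal or adjacent to $\beta\in W$, then $f^n\beta'$ is equal or adjacent to $f^n\beta$. It is not backward by Claim~\ref{cl:apart}, so it lies in $W$ by Claim~\ref{cl:either}.

Let $\alpha$ be a horizontal circle. If $f^{-n}\alpha$ were forward, a horizontal line would pass within $2R$ of all three corners of a translate of $n\Delta$, which is impossible. So $f^{-n}\alpha\notin W$. Symmetrically $f^n\alpha$ is not backward, so $f^n\alpha\in W$. Lemma~\ref{lem:nest} now gives $|f|\geq1/n$.
\end{proof}

\subsection{From grids to periodic orbits}
We keep the hypothesis and notation of Section~\ref{sec:arcs}.

\begin{proposition}\label{prop:periodic}
Let $w$ be an interior point of $\Delta$, and let $v_n\in\ZZ^2$ satisfy $v_n/n\to w$. For all large $n$ there is $x\in\RR^2$ with $F^n(x)=x+v_n$. In particular, $w\in\rho$.
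\end{proposition}

\begin{proof}
Suppose there is no such $x$, and define $V(x,t)=x(t)-x(t-n)$ on $\RR^2\times[0,n]$. This map omits the value $v_n$, because
\[ V(x,t)-v_n=F_{t-n}(F^n(x)-v_n)-F_{t-n}(x). \]
For corners $\xi$ and $\zeta$, the set
\[ Z_{\xi\zeta}=(\cS_\xi\times\{n\})\cup(\cU_\zeta\times\{0\})\cup\bigl((\cS_\xi\cap\cU_\zeta)\times[0,n]\bigr) \]
is path connected by Proposition~\ref{prop:grid}. On each of its three pieces, $V(x,t)\approx t\xi+(n-t)\zeta$. So $V$ maps it into an $o(n)$-neighbourhood of the segment $[n\xi,n\zeta]$.

Pick points in $\cS_a\times\{n\}$, $\cU_c\times\{0\}$, $\cS_b\times\{n\}$ and $\cU_a\times\{0\}$. Up to $o(n)$, the values of $V$ there are $na$, $nc$, $nb$ and $na$. Join the four points cyclically by paths in $Z_{ac}$, $Z_{bc}$, $Z_{ba}$ and $Z_{aa}$. The image of this loop under $V$ winds once around $v_n$, whose distance from the boundary of $n\Delta$ is of order $n$. But $\RR^2\times[0,n]$ is simply connected, a contradiction.
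\end{proof}

\subsection{The pseudo-Anosov condition}

\begin{proposition}\label{prop:pA}
If $\rho$ is not contained in a line, then $f$ is pseudo-Anosov relative to a finite invariant set.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:periodic} to three non-collinear interior points of $\Delta$, taking $n$ to be a large prime. We obtain three $f$-orbits of period $n$ whose rotation vectors are non-collinear and lie in $\frac1n\ZZ^2-\ZZ^2$. Let $P$ be their union, and suppose that the class of $f$ on $T-P$ is not pseudo-Anosov. Take $h$ as in Theorem~\ref{thm:NT}. Lifting the isotopy gives a lift $\tilde h$ which commutes with integer translations and agrees with $F$ above $P$.

Suppose first that some power $h^k$ preserves a non-contractible simple loop. This includes the case of finite order. Then $\tilde h^k$ moves every lift of the loop by the same integer vector. Each point of $\RR^2$ lies between two such lifts, so the three rotation vectors lie on a line parallel to the loop. This is a contradiction.

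Otherwise a loop of the invariant family bounds an $h$-periodic disc $B$ containing at least two points of $P$. All points of a periodic disc have the same rotation vector, so these two points are in the same orbit. Thus $h^j(B)$ meets $B$ for some $0<j<n$. The two discs have equal or disjoint boundaries, so they are nested, and since $B$ is periodic they coincide. The rotation vector of the orbit then lies in $\frac1j\ZZ^2\cap\frac1n\ZZ^2=\ZZ^2$, again a contradiction.
\end{proof}

\begin{proposition}\label{prop:pAhyp}
If $f$ is pseudo-Anosov relative to a finite invariant set $P$, then $|f|>0$.
\end{proposition}

\begin{proof}
The set $P$ is non-empty, since $f$ is isotopic to the identity. Fix a curve $\alpha$ missing $P$. In Theorem~\ref{thm:NS}, choose $V^\pm$ so small that neither contains $\alpha$, and that $i(\beta^+,\beta^-)\geq2$ for all curves $\beta^\pm\in V^\pm$. To see that this is possible, suppose that weighted curves $t_k^\pm\beta_k^\pm$ converge to $\lambda^\pm$ with $i(\beta_k^+,\beta_k^-)\leq1$. As $\lambda^\pm$ have no closed leaves, the weights tend to $0$. Then $i(\lambda^+,\lambda^-)=0$, which is false. Now take $N$ as in that theorem.

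A \emph{push-off} of a curve $\beta\subset T$ is a curve which cobounds with $\beta$ an annulus $A$ such that $A-\beta$ misses $P$. Push-offs of equal or adjacent curves have intersection number at most one in $T-P$. Indeed, a homeomorphism of $T$ makes the two curves straight, and the push-offs are then isotopic in $T-P$ to nearby parallel circles.

Let $W$ be the set of curves having a push-off in $V^+$. Then $\alpha\notin W$ and $f^N\alpha\in W$. If $\beta$ is equal or adjacent to a member of $W$, its push-offs lie outside $V^-$. Their images under $f^N$ lie in $V^+$, so $f^N\beta\in W$. Lemma~\ref{lem:nest} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Condition (1) implies that $\rho$ is not contained in a line, by Corollary~\ref{cor:line}, and condition (2) obviously does too. Conversely, if $\rho$ is not contained in a line, then (1), (2) and (3) hold by Propositions~\ref{prop:hyp}, \ref{prop:periodic} and~\ref{prop:pA} respectively. Finally, (3) implies (1) by Proposition~\ref{prop:pAhyp}. \qed

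\end{document}
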